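# Singular asymptotics of the radial Toda and tt\*-Toda equations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large $x$ asymptotics of the generic real solutions, smooth or singular, of the radial periodic Toda equations of type $A_n$ for every $n$. For odd $n$ these include the generic real solutions of the tt\*-Toda equations, the case $n=1$ being the sinh-Gordon Painlevé III equation. The solutions are parametrized by $n$ Verblunsky coefficients, and the error terms are uniform through the singularities. We also give connection formulae with the behavior at the origin.

## 1. Introduction

The tt\* equations of Cecotti and Vafa [CV] govern deformations of supersymmetric field theories. With $N=n+1$, the radial tt\*-Toda equations of type $A_n$ read
$$
(w_j)_{rr}+\frac{(w_j)_r}{r}=2e^{2(w_j-w_{j-1})}-2e^{2(w_{j+1}-w_j)},\qquad w_{j+N}=w_j,\quad w_j+w_{n-j}=0. \tag{1.1}
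$$
We study them through the system
$$
(\ln h_j)_{xx}+\frac{(\ln h_j)_x}{x}=\frac14\left(\frac{h_{j+1}}{h_j}-\frac{h_j}{h_{j-1}}\right),\qquad h_{j+N}=h_j,\quad h_0\cdots h_n=\pm1. \tag{1.2}
$$
For positive $h_j$ this is the radial Toda equation. For odd $n$, the substitution $h_j(x)=(-1)^{j+1}e^{2w_j(x/4)}$ identifies (1.1) with the reduction $h_jh_{n-j}=-1$ of (1.2). If $n=1$, then $u=2\ln h_1$ solves the sinh-Gordon Painlevé III equation $u_{xx}+u_x/x=\sinh u$.

System (1.2) is the isomonodromy condition for a linear system with two non-resonant irregular singularities. By Miwa's theorem [Miw], each of its local solutions continues meromorphically to the universal cover of $\mathbb C^*$. We call a solution *real* if all $h_j$ are real on $\mathbb R_{>0}$, poles being allowed. A point $x$ is *regular* if all $h_j(x)$ are finite, and hence non-zero.

For $n=1$ the subject goes back to McCoy, Tracy and Wu [MTW], Novokshenov, and Kitaev. Its, Miyahara and Yattselev [IMY] review this history and describe all real solutions as $x\to+\infty$. Apart from a decaying family, these solutions are labeled by a complex number $p$ with $|p|>1$ and have infinitely many singularities. The authors name the extension to general $n$ as their goal. Miyahara and Yattselev [MY] have since treated the joint limit $x,p\to\infty$, again for $n=1$.

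For $n=2$ with $h_jh_{2-j}=1$, smooth and singular solutions were analyzed by Guest, Its, Kosmakov, Miyahara and Odoi [GIKMO1, GIKMO2], and earlier as Painlevé III transcendents by Kitaev and Vartanian [KV]. For general $n$, rigorous results concern the solutions that decay at infinity [TW, GIL]. Gavrylenko, Grassi and Hao [GGH] obtained a large $x$ series for generic tau functions by continuing the expansions of that special family in the parameters. Our functions $\tau_j$ below have the form of its leading terms. To our knowledge, no remainder estimate has been proved for that series.

We prove large $x$ asymptotics for all generic real solutions of (1.2) and all $n$. The main new step is a reduction of the $N\times N$ inverse monodromy problem to a scalar problem whose jumps are the steps of the Szegő recursion. After this reduction, the Deift–Zhou method [DZ] works in every rank. We do not treat the non-generic solutions, nor equation (1.1) for even $n$, where the above substitution is not periodic.

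## 2. Main Results

Let $\omega=e^{2\pi i/N}$. In Section 3.1 we attach to every real solution constants $t_m=\overline{t_{-m}}$, $m\in\mathbb Z$, called its *moments*. Put $\Delta_k=\det[t_{l-m}]_{l,m=1}^k$. The solution is *generic* if $\Delta_1\cdots\Delta_n\ne0$. Its *monodromy data* are then
$$
\iota=\operatorname{sgn}t_0,\qquad p_k=\frac{(-1)^k}{\Delta_k}\det[t_{l-m+1}]_{l,m=1}^k,\quad k=1,\dots,n. \tag{2.1}
$$
Up to sign and conjugation, the $p_k$ are the Verblunsky coefficients of the sequence $t_m$.

Given $p\in\mathbb C^n$ with all $|p_k|\neq1$, let $S=\{k:|p_k|>1\}$ and
$$
s_k=\sin\frac{\pi k}N,\qquad \kappa_k=\frac1{2\pi}\ln\big|1-|p_k|^2\big|,\qquad A_{kl}=\frac{\sin^2\frac{\pi(k-l)}{2N}}{\sin^2\frac{\pi(k+l)}{2N}}.
$$
Define the phases
$$
\vartheta_k(x)=s_kx-\kappa_k\ln(4s_k^3x)+\sum_{l\ne k}\kappa_l\ln A_{kl}+
\begin{cases}\arg\big(p_k\Gamma(\tfrac12+i\kappa_k)\big),&k\in S,\\[2pt] \arg\big(p_k\Gamma(1+i\kappa_k)\big)+\frac\pi4,&k\notin S,\end{cases}
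$$
and $\vartheta_{k,j}=\vartheta_k-\pi k(2j-1)/N$. For $j\in\mathbb Z$ set
$$
\tau_j(x)=\sum_{\varepsilon}\ \prod_{k<l}A_{kl}^{\varepsilon_k\varepsilon_l}\ \prod_{k\notin S}\left(\frac{|\kappa_k|}{4s_k^3x}\right)^{|\varepsilon_k|/2}\exp\Big(i\sum_{k=1}^n\varepsilon_k\vartheta_{k,j}(x)\Big). \tag{2.2}
$$
The sum runs over all $\varepsilon$ with $\varepsilon_k=\pm\frac12$ for $k\in S$, $\varepsilon_k\in\{0,\pm1\}$ for $k\notin S$, and $\sum_{k\notin S}|\varepsilon_k|\le1$. We use $0^0=1$, so $\vartheta_k$ is not needed when $p_k=0$. The symmetry $\varepsilon\mapsto-\varepsilon$ shows that $\tau_j$ is real.

**Theorem 2.1.** *Let $n\geq1$. The map $h\mapsto(\iota,p)$ is a bijection from the generic real solutions of (1.2) onto $\{\pm1\}\times\{p\in\mathbb C^n:|p_k|\ne1\text{ for all }k\}$. As $x\to+\infty$,*
$$
h_j(x)=\iota(-1)^{|S|}\,\frac{\tau_{j+1}(x)+\mathcal O(x^{-1})}{\tau_j(x)+\mathcal O(x^{-1})},\qquad j=0,\dots,n. \tag{2.3}
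$$
*More precisely, (2.3) holds with the denominator cleared at every large regular $x$. The error terms are real continuous functions on a half-line, and the bounds are locally uniform in $p$. No neighborhoods of the singularities are removed.*

*Remark.* For $n=1$ and $|p_1|>1$, formula (2.3) gives
$$
h_1=\iota\,\frac{1-\sin\vartheta_1+\mathcal O(x^{-1})}{\cos\vartheta_1+\mathcal O(x^{-1})},\qquad \vartheta_1=x-\kappa_1\ln 4x+\arg\big(p_1\Gamma(\tfrac12+i\kappa_1)\big).
$$
This is the singular asymptotics of [IMY, Theorem 2.1]. For $n=2$, $S=\{1,2\}$ and $p_2=-\omega p_1$, the leading term of $h_0$ has the form $\pm(1+\cos\phi)/(2-\cos\phi)$, which is the profile found in [GIKMO2].

*Remark.* Every positive solution is generic, with $\iota=1$ and $S=\emptyset$; see Section 3.1. Hence *all* solutions of the radial Toda equation of type $A_n$ satisfy
$$
\ln h_j(x)=2\sum_{k=1}^n\sqrt{\frac{|\kappa_k|}{s_kx}}\,\sin\Big(\vartheta_k(x)-\frac{2\pi jk}N\Big)+\mathcal O(x^{-1}).
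$$

*Remark.* By (2.3), $\tau_j(x)=\mathcal O(x^{-1})$ at the poles of $h_j$. Conversely, let $x_*$ be a large zero of $\tau_j$ with $|\tau_j'(x_*)|,|\tau_{j+1}(x_*)|\ge c>0$. Then the denominator in (2.3) changes sign within $\mathcal O_c(x_*^{-1})$ of $x_*$ while the numerator does not vanish, so $h_j$ has a pole there.

The next theorem connects infinity with the origin. For a polynomial $\Phi$ of degree $k$, write $\Phi^*(z)=z^k\overline{\Phi(1/\bar z)}$. Set $p_N=-1$ and
$$
\Phi_0=1,\qquad \Phi_k(z)=z\Phi_{k-1}(z)+p_k\Phi_{k-1}^*(z),\quad k=1,\dots,N. \tag{2.4}
$$

**Theorem 2.2.** *Let $\gamma_j,C_j$ be real $N$-periodic sequences with $\gamma_0+\dots+\gamma_n=0$, $C_0\cdots C_n=\pm1$, and $\eta:=\min_j(1+\gamma_{j+1}-\gamma_j)>0$. Exactly one real solution of (1.2) satisfies*
$$
h_j=C_jx^{2\gamma_j}\big(1+\mathcal O(x^{2\eta})\big),\qquad xh_j'/h_j=2\gamma_j+\mathcal O(x^{2\eta}),\qquad x\to0^+. \tag{2.5}
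$$
*Its moments are $t_m=\sum_{j=0}^n\mu_jz_j^m$, where*
$$
z_j=e^{2\pi i\sigma_j},\qquad\sigma_j=\frac{j+\gamma_j}N,\qquad \mu_j=\frac{(4N)^{-2\gamma_j}}{(2\pi)^nC_j}\prod_{l=1}^n\Gamma^2(\sigma_{j+l}-\sigma_j). \tag{2.6}
$$
*A generic real solution has the form (2.5) if and only if $\Phi_N$ has $N$ distinct zeros on the unit circle. This is always the case when $S=\emptyset$.*

*Remark.* For $I\subset\{0,\dots,n\}$, let $\mu_I=\prod_{j\in I}\mu_j$, $z_I=\prod_{j\in I}z_j$, and let $V_I$ be the product of $|z_j-z_l|^2$ over $j<l$ in $I$. The Cauchy–Binet formula gives the explicit connection formulae
$$
\Delta_k=\sum_{|I|=k}\mu_IV_I,\qquad p_k\Delta_k=(-1)^k\sum_{|I|=k}\mu_IV_Iz_I. \tag{2.7}
$$
For $n=1$ the condition on $\Phi_2$ is $|\operatorname{Im}p_1|<1$, as in [IMY].

Finally, we single out the tt\*-Toda solutions.

**Theorem 2.3.** *(a) Fix $x_0>0$ and the signs of the $h_j(x_0)$. The Cauchy data at $x_0$ of the non-generic solutions form a proper real-analytic subset, hence a closed set of measure zero. For odd $n$ the same holds within the reduction $h_jh_{n-j}=-1$.*

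*(b) Let $n$ be odd. A generic real solution satisfies $h_jh_{n-j}=-1$, that is, it comes from (1.1), if and only if*
$$
p_{N-k}=-\omega^kp_k\ \text{ for all }k,\qquad |p_{N/2}|>1 .
$$

Thus, for odd $n$, every $(p_1,\dots,p_{N/2})$ with $|p_k|\neq1$ and $|p_{N/2}|>1$ determines one real solution of the tt\*-Toda equations, up to the sign $\iota$. Almost every real solution arises in this way, and its asymptotics is (2.3).

We use the Lax pair of Mikhailov [Mik] in the following gauge. Let $H=\operatorname{diag}(h_0,\dots,h_n)$ and $(\Pi\varphi)_j=\varphi_{j+1}$, with indices modulo $N$. Then (1.2) is the compatibility condition of
$$
\lambda\varphi_\lambda=\mathcal A\varphi,\qquad x\varphi_x=\Big(\mathcal A+\frac x{2\lambda}H\Pi^{-1}H^{-1}\Big)\varphi, \tag{2.8}
$$
where
$$
\mathcal A=\frac x2H'H^{-1}-\frac x4\Big(\lambda\Pi+\frac1\lambda H\Pi^{-1}H^{-1}\Big).
$$

*Remark.* Several ingredients are borrowed. Rotated recessive solutions go back to Sibuya [Sib], and bases normalized along rays to Beals and Coifman [BC]. Other descriptions of this monodromy manifold are given by Guest and Ho [GH] and, in cluster coordinates, by Williams [Wi]. The parabolic cylinder model is that of Its [It] and [DZ]. Moving a non-small jump into poles is the idea of Bothner and Its [BI], also used in [IMY, GIKMO2].

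## 3. Proof of Theorems 2.2 and 2.3

### 3.1 Direct Monodromy Problem

Fix a regular $x$. Let $\mathcal V$ be the space of solutions of the first equation in (2.8) on the universal cover of $\mathbb C^*$. Put
$$
\Lambda=\operatorname{diag}(\omega^j),\qquad F=[\omega^{jm}]_{j,m=0}^n,\qquad \mathbf 1=(1,\dots,1)^T,\qquad \theta(\lambda)=\tfrac14(\lambda^{-1}-\lambda).
$$
Since $\mathcal A(\omega\lambda)=\Lambda^{-1}\mathcal A(\lambda)\Lambda$, the operator $(T\varphi)(\lambda)=\Lambda\varphi(e^{2\pi i/N}\lambda)$ acts on $\mathcal V$. Wronskians are constant because $\operatorname{tr}\mathcal A=0$, so $\det T=\det\Lambda=(-1)^n$. Since $\mathcal A(1/\bar\lambda)^*H^{-1}=H^{-1}\mathcal A(\lambda)$, the expression
$$
\langle\varphi,\chi\rangle=\tfrac1N\,\chi(1/\bar\lambda)^*H^{-1}\varphi(\lambda)
$$
does not depend on $\lambda$. It is a $T$-invariant Hermitian form with the signature of $H$.

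The leading eigenvalues of $\mathcal A/\lambda$ at infinity are $-x\omega^m/4$. The formal monodromy exponents vanish, because $F^{-1}H'H^{-1}F$ has zero diagonal. The formal solution with exponential $e^{-x\lambda/4}$ is Borel summable except in the directions where $(\omega^m-1)\lambda>0$ for some $m$, see [BJL]. None of these directions lies in $|\arg\lambda|<\frac\pi2+\frac\pi N$. Hence there is $f\in\mathcal V$ with
$$
f(\lambda)=\big(\mathbf 1+\mathcal O(1/\lambda)\big)e^{x\theta(\lambda)},\qquad\lambda\to\infty,\quad|\arg\lambda|\le\pi. \tag{3.1}
$$
It is the most recessive solution on the positive axis. It is therefore unique, and it depends analytically on $x$, $H$ and $H'$. We define
$$
f_m=T^mf,\qquad t_m=\langle f_m,f\rangle .
$$

*The moments do not depend on $x$.* By compatibility, the difference of the two sides of the second equation in (2.8), evaluated on $f$, belongs to $\mathcal V$. The operator $x\partial_x-\lambda\partial_\lambda$ annihilates $e^{-x\lambda/4}$, so this difference is $\mathcal O(\lambda^{-1}e^{-x\lambda/4})$ on the positive axis. It therefore vanishes. So $f$, and by symmetry every $f_m$, solves both equations in (2.8).

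At $\lambda=1$, the product of $H^{-1}$ with the matrix of the $x$-equation is $\frac x2H'H^{-2}$ plus a real antisymmetric matrix. This gives $\partial_xt_m=0$. Since $f(1)$ is real, $t_m=\frac1Nf(1)^TH^{-1}f_m(1)$, which is holomorphic at all regular complex $x$ near $\mathbb R_{>0}$. So the constants agree on both sides of a pole.

Using (3.1) on the ray $\arg\lambda=-\pi+\pi/N$, we get $\det(f_0,\dots,f_n)=\det F$. Thus $f$ is cyclic for $T$, and the Gram determinant of $f_0,\dots,f_n$ is $\Delta_N=1/\det H=\pm1$. If $H>0$, the form is positive definite and the solution is generic.

Now let $h$ be generic. For $k\le N$, let $\Phi_k$ be the monic polynomial of degree $k$ with $\Phi_k(T)f\perp f_0,\dots,f_{k-1}$. The following facts [Sim, §1.5] are purely algebraic and need only $\Delta_k\neq0$:

- $\Phi_k(0)$ is given by (2.1), and the recursion (2.4) holds;
- $\Phi_k^*(T)f\perp f_1,\dots,f_k$;
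- for $k\le n$, both $\Phi_k(T)f$ and $\Phi_k^*(T)f$ have the square $d_k=\Delta_{k+1}/\Delta_k$, where $\Delta_0=1$, and $d_k=\rho_kd_{k-1}$ with $\rho_k=1-|p_k|^2$.

In particular $|p_k|\ne1$ for $k\le n$, and $S=\emptyset$ exactly when the form is definite. Since $\Phi_N(T)f=0$, the polynomial $\Phi_N$ is the characteristic polynomial of $T$. Hence indeed $\Phi_N(0)=-1$. Finally, $|d_0\cdots d_n|=1$ gives
$$
d_0=\iota\prod_{k=1}^n|\rho_k|^{-(1-k/N)}. \tag{3.2}
$$

### 3.2 Riemann–Hilbert Problem

Let $\zeta=e^{\pi i/N}$ and $\Sigma_k^\pm=\{\pi k/N<\pm\arg\lambda<\pi(k+1)/N\}$ for $0\le k\le n$. Define
$$
\psi=T^{-k}\Phi_k(T)f\ \text{ in }\Sigma_k^+,\qquad \psi=\Phi_k^*(T)f\ \text{ in }\Sigma_k^-,\qquad v_j=\psi_je^{-x\theta}.
$$
Values "at $0$" and "at $\infty$" will mean limits along the ray $\arg\lambda=\pi/(2N)$.

**Riemann–Hilbert Problem 1.** *Given $x$, $p$ and $j$, find a scalar function $v$ such that*

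1. *$v$ is bounded and holomorphic off the rays $\arg\lambda=\pm\pi k/N$, $1\le k\le n$, and has continuous traces on them;*
2. *for each $k$, the traces of the row $V_k(z)=\big(v(\zeta^kz),v(\zeta^{-k}z)\big)$ from above and below $z>0$ satisfy*
$$
V_{k+}=V_{k-}\begin{pmatrix}\rho_k&-\bar p_kE_k^{-1}\\ p_kE_k&1\end{pmatrix},\qquad E_k(z)=\omega^{-jk}\exp\Big(\frac{ixs_k}2\Big(z+\frac1z\Big)\Big);
$$
3. *$v(\infty)=1$.*

**Lemma 3.1.** *The function $v_j$ solves this problem, and $v_j(0)=d_0h_j(x)$. A generic real solution is determined by $(\iota,p)$.*

*Proof.* There is no jump on the positive axis. On the negative axis the two traces of $\psi$ differ by $T^{-N}\big(T\Phi_n(T)-\Phi_n^*(T)\big)f=T^{-N}\Phi_N(T)f=0$.

Denote by $\psi_k^\pm\in\mathcal V$ the solution used in $\Sigma_k^\pm$. The recursion (2.4) and its reversal read
$$
\psi_k^+=\psi_{k-1}^++p_kT^{-k}\psi_{k-1}^-,\qquad \psi_k^-=\psi_{k-1}^-+\bar p_kT^k\psi_{k-1}^+ .
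$$
We have $\theta(\zeta^{-k}z)-\theta(\zeta^kz)=\frac{is_k}2(z+\frac1z)$. So for $V_k=(a,b)$ these relations become $a_+=a_-+p_kE_kb_+$ and $b_-=b_++\bar p_kE_k^{-1}a_-$. This is condition 2.

In $\Sigma_k^\pm$, $\psi$ equals $f$ plus a combination of $f_{\mp1},\dots,f_{\mp k}$, and $|\arg\lambda\mp2\pi m/N|<|\arg\lambda|$ for $1\le m\le k$. By (3.1), $v_j$ is bounded for $|\lambda|\ge1$ and tends to $1$ along rays interior to the sectors.

To control the origin, let $Y(\lambda)=[\omega^{jm}v_j(\omega^m\lambda)]_{j,m=0}^n$ for $\arg\lambda\notin\frac\pi N\mathbb Z$. Consider the $N$ solutions $f_m$ with $|\arg\lambda+2\pi m/N|<\pi$, ordered by the size of this modulus. Their Gram–Schmidt orthogonalization consists precisely of the vectors $\Lambda^m\psi(\omega^m\lambda)$. Since $\sum_m\theta(\omega^m\lambda)=0$ and $\theta(1/\lambda)=-\theta(\lambda)$, it follows that
$$
\det Y=\det F,\qquad Y(1/\bar\lambda)^*H^{-1}Y(\lambda)=N\operatorname{diag}(d_{k(m)}),\quad\text{where }\omega^m\lambda\in\Sigma^\pm_{k(m)}.
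$$
Hence $Y$ is bounded near $0$ and $Y(0)=HF\operatorname{diag}(d_{k(m)})$. The first column gives $v_j(0)=d_0h_j$.

The jumps of $Y$ are right multiplications by matrices that depend only on $x$, $p$ and $\lambda$. If two solutions share $(\iota,p)$, the quotient $\tilde YY^{-1}$ is bounded and has no jumps, so it equals $I$. By (3.2) the solutions coincide. ∎

### 3.3 Behavior at the Origin

We prove Theorem 2.2. Existence and uniqueness follow from the contraction principle applied, for small $x$, to
$$
\ln\frac{h_j(x)}{C_jx^{2\gamma_j}}=\frac14\int_0^xy\ln\frac xy\,\Big(\frac{h_{j+1}}{h_j}-\frac{h_j}{h_{j-1}}\Big)(y)\,dy .
$$
We compute the moments by letting $x\to0$. Put $\tilde\gamma_j=xh_j'/(2h_j)$ and $\tilde\sigma_j=(j+\tilde\gamma_j)/N$, and consider the Meijer functions
$$
G_j(y)=\frac{\sqrt N}{(2\pi)^{n/2}}\,\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Big(\frac yN\Big)^{-Ns}\prod_{l=j}^{j+n}\Gamma\Big(s+\tilde\sigma_l-\frac jN\Big)ds,\qquad c\gg0 .
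$$
They are $N$-periodic in $j$ and satisfy $yG_j'=\tilde\gamma_jG_j-yG_{j+1}$. They are positive for $y>0$, being multiplicative convolutions of positive functions. The $N$ shifts in the Gamma functions add up to $n/2$, so $G_j\sim e^{-y}$ as $y\to\infty$ [Lu, §5.7]. The rightmost pole gives
$$
G_j\sim B_jy^{\tilde\gamma_j}\quad(y\to0),\qquad B_j=\sqrt N(2\pi)^{-n/2}N^{-\tilde\gamma_j}\prod_{l=1}^n\Gamma(\tilde\sigma_{j+l}-\tilde\sigma_j).
$$
Both relations are uniform for $\tilde\gamma$ near $\gamma$.

For $\lambda\ge1$ and $y=x\lambda/4$, write the $j$-th component of $f$ as $G_j(y)g_j(\lambda)$. Then $g_j\to1$ as $\lambda\to\infty$, and
$$
\lambda g_j'=\frac{yG_{j+1}}{G_j}(g_j-g_{j+1})-e_jg_{j-1},\qquad e_j=\frac x{4\lambda}\frac{h_j}{h_{j-1}}\frac{G_{j-1}}{G_j}.
$$
Let $\eta_j=1+\gamma_j-\gamma_{j-1}$. Then $e_j=\mathcal O((x/\lambda)^{\eta_j})$ for $\lambda\le1/x$, and $e_j=\mathcal O(x^{2\eta_j-1}/\lambda)$ for $\lambda\ge1/x$. Thus $\int_1^\infty|e_j|\,d\lambda/\lambda=\mathcal O(x^\eta)$.

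Without the terms $e_j$, the system is a Markov evolution in the direction of decreasing $\lambda$. Its propagators fix $\mathbf 1$ and have norm $1$ in $\ell^\infty$. Duhamel's formula therefore gives $g_j(1)=1+\mathcal O(x^\eta)$.

Let $\hat f=|H|^{-1/2}f$. On the unit circle, $\hat f$ solves a system whose matrix tends to $\operatorname{diag}(\gamma_j)$ as $x\to0$. Since $x^{\tilde\gamma_j-\gamma_j}\to1$, the $j$-th component of $\hat f(e^{i\phi})$ tends to $e^{i\gamma_j\phi}B_j4^{-\gamma_j}|C_j|^{-1/2}$, with $B_j$ now evaluated at $\gamma$. Substituting this into $t_m=\frac1Nf(1)^TH^{-1}\Lambda^mf(e^{2\pi im/N})$ gives (2.6). If the solution is generic, it follows that $\Phi_N=\prod_j(z-z_j)$.

Conversely, suppose that $\Phi_N$ has distinct unimodular zeros $z_j$. This holds if the form is definite, since $T$ is then unitary and has a cyclic vector. The eigenvectors of $T$ are mutually orthogonal, so $t_m=\sum\mu_jz_j^m$ with real $\mu_j\ne0$.

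Write $z_j=e^{2\pi i\sigma_j}$ with $\sigma_0<\dots<\sigma_n<\sigma_0+1$. As $\prod z_j=(-1)^n$, and a cyclic relabeling changes $\sum\sigma_j$ by $1$, we can arrange that $\sum\sigma_j=n/2$. Define $\gamma_j$ and $C_j$ by (2.6), and rescale the $C_j$ by a positive constant so that their product is $\pm1$. The resulting solution (2.5) has the same $(\iota,p)$ as $h$. By Lemma 3.1 it equals $h$. ∎

### 3.4 Genericity and Anti-Symmetry

We prove Theorem 2.3. In Theorem 2.2 take $\gamma=0$ and $|C_j|=L^{2j-n}$, with arbitrary signs. Then $\mu_j=1/(NC_j)$. For large $L$, the term $I=\{0,\dots,k-1\}$ dominates $\Delta_k$ in (2.7). Hence
$$
\text{this solution is generic, and }\operatorname{sgn}d_k=\operatorname{sgn}C_k\text{ for all }k. \tag{3.3}
$$
If $C_jC_{n-j}=-1$, uniqueness in Theorem 2.2 shows that $h_jh_{n-j}=-1$.

For fixed signs, the triples $(x,H,H')$ form a connected real-analytic manifold, with or without the reduction. The function $\Delta_1\cdots\Delta_n$ is analytic on it and constant along solutions. If it vanished on the slice $x=x_0$, it would vanish on an open set and thus identically. This contradicts (3.3), and (a) follows.

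For (b), note that $\tilde h_j=1/h_{n-j}$ also solves (1.2). We claim that
$$
\tilde\Delta_k=\Delta_{N-k}/\Delta_N,\qquad \tilde p_k\tilde\Delta_k=-\omega^{-k}p_{N-k}\Delta_{N-k}/\Delta_N . \tag{3.4}
$$
All terms are analytic in $(x,H,H')$. For each choice of signs, the solutions (2.5) fill an open set of such triples, by invariance of domain. So it suffices to check (3.4) for these solutions.

For them, (2.6) and Euler's reflection formula give
$$
\tilde z_{n-j}=\omega^{-1}\bar z_j,\qquad \tilde\mu_{n-j}\,\mu_j=\prod_{l\ne j}|z_j-z_l|^{-2}.
$$
Thus the weight $\tilde\mu_{n-I}\tilde V_{n-I}$ equals $\mu_{I^c}V_{I^c}/\Delta_N$. Also $\bar z_I=(-1)^nz_{I^c}$. Now (3.4) follows from (2.7). It is a form of the reversal of Verblunsky coefficients in [KN].

By (3.4), $\tilde h$ is generic when $h$ is, and $\tilde\iota=\operatorname{sgn}d_n=(-1)^{|S|}\iota$. Changing the sign of a solution changes only $\iota$. By Lemma 3.1, $h=-\tilde h$ if and only if $p=\tilde p$ and $|S|$ is odd. When $p=\tilde p$, the set $S$ is symmetric under $k\mapsto N-k$, so $|S|$ is odd exactly when $N/2\in S$. ∎

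## 4. Proof of Theorem 2.1

Fix a generic real solution, an index $j$ and a large regular $x$, and let $v=v_j$. All estimates below are locally uniform in $p$. Put
$$
\nu_k=\begin{cases}\frac12-i\kappa_k,&k\in S,\\ -i\kappa_k,&k\notin S,\end{cases}\qquad\text{so that}\qquad e^{2\pi i\nu_k}=\rho_k .
$$
When working with a single $k$, we omit the subscript from $p,\rho,\nu,\kappa,s,E$.

### 4.1 Opening of Lenses

Let $U$ be a small disk centered at $z=1$, and let $\xi=\sqrt{xs}\,(z^{1/2}-z^{-1/2})$. Draw four curves from $z=1$ that follow $\arg\xi=\pm\frac\pi4,\pm\frac{3\pi}4$ inside $U$ and then continue radially to $\infty$ or $0$. Together with the positive axis they bound four lenses $\Omega_1,\dots,\Omega_4$, numbered by the quadrants of $\xi$. We take $U$ so small that it and the lenses lie in $|\arg z|<\pi/(2N)$.

Let $\mathcal L(z)=I$ outside the lenses. In $\Omega_1,\dots,\Omega_4$ let $\mathcal L$ equal, respectively,
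$$
\begin{pmatrix}1&0\\-pE&1\end{pmatrix},\quad\begin{pmatrix}1&\bar p/(\rho E)\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\pE/\rho&1\end{pmatrix},\quad\begin{pmatrix}1&-\bar p/E\\0&1\end{pmatrix}.
$$
Define $\tilde v$ by $(\tilde v(\zeta^kz),\tilde v(\zeta^{-k}z))=V_k(z)\mathcal L(z)$ in the rotated lenses, and $\tilde v=v$ elsewhere.

We have $\ln|E|=-\frac{xs}2(|z|-|z|^{-1})\sin\arg z$. So $\mathcal L$ is bounded, and $\mathcal L=I+\mathcal O(e^{-cx(|z|+1/|z|)})$ on the lens boundaries outside $U$. Direct multiplication shows that $V_k\mathcal L$ has no jump on $(1,\infty)$ and has the jump $\rho^{\sigma_3}$ on $(0,1)$, where $\sigma_3=\operatorname{diag}(1,-1)$.

### 4.2 The Global Parametrix

The jumps on the segments $(0,\zeta^{\pm k})$ are those of
$$
\delta(\lambda)=\prod_{k=1}^n(1-\zeta^k/\lambda)^{\nu_k}(1-\zeta^{-k}/\lambda)^{-\nu_k},
$$
with principal branches. The functions $\delta^{\pm1}$ are bounded away from the points $\zeta^{\pm k}$, and $\delta(\infty)=1$. As $\lambda\to0$ in $|\arg\lambda|<\pi/N$, the arguments of $1-\zeta^k/\lambda$ and $1-\zeta^{-k}/\lambda$ differ by $-2\pi(1-k/N)$ in the limit. By (3.2),
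$$
\delta(0)=\prod_ke^{-2\pi i\nu_k(1-k/N)}=|d_0|\prod_{k\in S}e^{-\pi i(1-k/N)}. \tag{4.1}
$$
The functions $a(z)=\delta(\zeta^kz)\xi^{-\nu}$ and $b(z)=\delta(\zeta^{-k}z)\xi^{\nu}$ are holomorphic and zero-free in $\overline U$, and $|b/a|\asymp x^{\operatorname{Re}\nu}$ there. At $z=1$ the remaining factors combine in conjugate pairs, which gives
$$
\frac{b(1)}{a(1)}=(4s_k^3x)^{\nu_k}\prod_{l\ne k}A_{kl}^{-\nu_l}. \tag{4.2}
$$

### 4.3 Local Parametrices

Let $P=p\,\omega^{-jk}e^{ixs}$, so that $pE=Pe^{i\xi^2/2}$. Set
$$
\alpha=\frac{\bar P\,\Gamma(1+\nu)}{\sqrt{2\pi}}e^{-\frac{3\pi i}4-\frac{\pi i\nu}2},\qquad\beta=\frac{P\,\Gamma(1-\nu)}{\sqrt{2\pi}}e^{\frac{3\pi i}4-\frac{\pi i\nu}2}.
$$
The reflection formula gives $\alpha\beta=-i\nu$. In terms of parabolic cylinder functions, define
$$
W(\xi)=\begin{pmatrix}c^{-\nu}D_\nu(c\xi)&\alpha\tilde c^{\,1+\nu}D_{-\nu-1}(\tilde c\xi)\\ \beta c^{1-\nu}D_{\nu-1}(c\xi)&\tilde c^{\,\nu}D_{-\nu}(\tilde c\xi)\end{pmatrix},\qquad Z=We^{i\xi^2\sigma_3/4}.
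$$
Here $(c,\tilde c)=(e^{-3\pi i/4},e^{-\pi i/4})$ for $\operatorname{Im}\xi>0$, and $(c,\tilde c)=(e^{\pi i/4},e^{3\pi i/4})$ for $\operatorname{Im}\xi<0$.

**Lemma 4.1.** *We have $\det Z=1$, and $Z$ has the same jump on the real line as $V_k$. Uniformly as $\xi\to\infty$,*
$$
Z\mathcal L\,\xi^{-\nu\sigma_3}=\begin{pmatrix}1+\mathcal O(\xi^{-2})&\alpha\xi^{-1}+\mathcal O(\xi^{-3})\\ \beta\xi^{-1}+\mathcal O(\xi^{-3})&1+\mathcal O(\xi^{-2})\end{pmatrix}. \tag{4.3}
$$

*Proof.* The case $p=0$ is trivial, so let $p\neq0$. We use the recurrences for $D_\mu$, the Wronskian $\mathcal W\{D_\mu(y),D_\mu(-y)\}=\sqrt{2\pi}/\Gamma(-\mu)$, and the expansion $D_\mu(y)=y^\mu e^{-y^2/4}(1+\mathcal O(y^{-2}))$ for $|\arg y|\le\pi/2$; see [DLMF, Ch. 12].

By the recurrences, in both half-planes
$$
W'=\begin{pmatrix}-i\xi/2&i\alpha\\-i\beta&i\xi/2\end{pmatrix}W .
$$
So $\det W$ is constant, and it equals $1$ by the expansion along the imaginary axis. The matrix $J=W_-^{-1}W_+$ is constant as well. Letting $\xi\to+\infty$ gives $J_{22}=1$, and letting $\xi\to-\infty$ gives $J_{11}=e^{2\pi i\nu}=\rho$. The Wronskian gives
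$$
J_{21}=\frac{\sqrt{2\pi}\,e^{\pi i\nu/2+\pi i/4}}{i\alpha\Gamma(-\nu)}=P .
$$
Then $\det J=1$ gives $J_{12}=-\bar P$. This proves the jump relation.

By that relation, in each lens the column altered by $\mathcal L$ is the continuation of the same column from the other half-plane. In $\Omega_2$ and $\Omega_3$ it carries a factor $\rho^{-1}$, which accounts for the branch of $\xi^{\pm\nu}$. Therefore every $D_\mu$ in $Z\mathcal L$ is evaluated in $|\arg y|\le\pi/2$, and (4.3) follows. ∎

### 4.4 Small Norm Problem

Let $\mathcal K=\{\pm1,\dots,\pm n\}$. For $k>0$ define the functions
$$
u_k(z)=\beta\,\frac ba\,\frac{z-1}\xi,\qquad u_{-k}(z)=\alpha\,\frac ab\,\frac{z-1}\xi,
$$
which are holomorphic in $\overline U$. They satisfy $u_{\pm k}=\mathcal O(x^{\pm\operatorname{Re}\nu_k-1/2})$. So all of them are bounded, and $\|u_k\|_\infty\|u_{-k}\|_\infty=\mathcal O(x^{-1})$. Consequently the matrix
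$$
N_k(z)=\begin{pmatrix}1&u_{-k}/(z-1)\\u_k/(z-1)&1\end{pmatrix}
$$
and its inverse are bounded on $\partial U$ for large $x$.

By Lemma 4.1, the formula
$$
\big(R^0(\zeta^kz),R^0(\zeta^{-k}z)\big)=V_kZ^{-1}\operatorname{diag}(a,b)^{-1}
$$
defines a holomorphic function $R^0$ in the disks $\zeta^{\pm k}U$. Put $R=\tilde v/\delta$ outside these disks. Inside them put
$$
\big(R(\zeta^kz),R(\zeta^{-k}z)\big)=\big(R^0(\zeta^kz),R^0(\zeta^{-k}z)\big)N_k(z). \tag{4.4}
$$

Let $\Gamma_R$ consist of the circles $\zeta^k\partial U$, oriented clockwise, and the rotated lens boundaries outside the disks. Off $\Gamma_R$, the function $R$ is meromorphic, with at most simple poles at the points $\zeta^k$, $k\in\mathcal K$. It is bounded away from these points, and $R(\infty)=1$.

On $\partial U$, the row $(R(\zeta^kz),R(\zeta^{-k}z))$ has the jump matrix
$$
N_k^{-1}\operatorname{diag}(a,b)\,Z\mathcal L\,\xi^{-\nu\sigma_3}\operatorname{diag}(a,b)^{-1}=I+\mathcal O(x^{-1}).
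$$
Here we used (4.3), $|\xi|\asymp x^{1/2}$ and $|b/a|^{\pm1}=\mathcal O(x^{1/2})$. On the lens boundaries the jump is $I+\mathcal O(e^{-cx(|z|+1/|z|)})$.

Thus $R_+-R_-=\mathcal MR_-$, where the operator $\mathcal M$ is built from multiplications and rotations. It has norm $\mathcal O(x^{-1})$ from $L^2(\Gamma_R)+L^\infty(\Gamma_R)$ to $L^2(\Gamma_R)\cap L^1(\Gamma_R,|d\lambda/\lambda|)$.

Let $r_k$ be the residue of $R(\zeta^kz)$ at $z=1$, and let $\mathcal C$ be the Cauchy transform on $\Gamma_R$. By Liouville's theorem,
$$
R=Q+\mathcal C\phi,\qquad Q(\lambda)=1+\sum_{l\in\mathcal K}\frac{r_l\,\zeta^l}{\lambda-\zeta^l},\qquad \phi=R_+-R_-=\mathcal M(Q+\mathcal C_-\phi).
$$
Since $\mathcal C_-$ is bounded on $L^2(\Gamma_R)$, for large $x$ we have $\phi=(I-\mathcal M\mathcal C_-)^{-1}\mathcal MQ$.

Write $\approx$ for equality up to an affine function of $r=(r_l)$ whose coefficients are $\mathcal O(x^{-1})$, depend only on $x,p,j$, and are continuous in $x$. Then $R_-\approx Q$ in $L^2$ on the circles, and
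$$
R(0)\approx1-\mathbf 1^Tr, \tag{4.5}
$$
where $\mathbf 1$ now has $2n$ entries.

By (4.4), $r_k=u_k(1)R^0(\zeta^{-k})$ for all $k\in\mathcal K$. Integrating counterclockwise, we also get from (4.4) that
$$
\frac{u_k(1)}{2\pi i}\oint_{\partial U}\frac{R_-(\zeta^{-k}z)}{z-1}\,dz=r_k+\frac{u_k(1)}{2\pi i}\oint_{\partial U}\frac{u_{-k}(z)R^0(\zeta^kz)}{(z-1)^2}\,dz .
$$
As $N_k^{-1}$ is bounded, the last term is a linear functional of $R_-$ of norm $\mathcal O(x^{-1})$. Replacing $R_-$ by $Q$ on the left, we obtain
$$
(I+DM)r\approx D\mathbf 1, \tag{4.6}
$$
where $D=\operatorname{diag}(u_k(1))_{k\in\mathcal K}$, $M_{kl}=(1-\zeta^{-k-l})^{-1}$ for $l\neq-k$, and $M_{k,-k}=0$.

### 4.5 Asymptotic Analysis

Relations (4.5) and (4.6) form a homogeneous linear system for the non-zero vector $(r,1)$. Its determinant therefore vanishes. Expanding the determinant in the entry that contains $R(0)$ gives
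$$
R(0)\big(\det(I+DM)+\mathcal O(x^{-1})\big)=\det\big(I+D(M-\mathbf 1\mathbf 1^T)\big)+\mathcal O(x^{-1}). \tag{4.7}
$$
We have not divided by anything, so (4.7) is uniform near the singularities.

Expand both determinants into principal minors. Index sets that contain a pair $\pm k$ contribute $\mathcal O(x^{-1})$. On all other index sets, $M_{kl}-1=\zeta^{-k}M_{kl}\zeta^{-l}$. Since $u_k(1)$ depends on $j$ only through the factor $\omega^{-jk}$, the right determinant equals the left one with $j$ replaced by $j+1$, up to $\mathcal O(x^{-1})$.

Cauchy's determinant formula gives
$$
\det[M_{kl}]_{k,l\in I}=\prod_{k\in I}\frac1{1-\zeta^{-2k}}\prod_{k<l\text{ in }I}A_{kl},
$$
where $A_{kl}$ is defined by the same formula for negative indices, so that $A_{-k,l}=1/A_{kl}$. Put $X_k=u_k(1)/(1-\zeta^{-2k})$.

If $k\in S$, then $|p\,\Gamma(\frac12+i\kappa)|^2=2\pi e^{\pi\kappa}$. If $k\notin S$, then $|p\,\Gamma(1+i\kappa)|^2=2\pi|\kappa|e^{\pi\kappa}$ and $\alpha=\bar\beta$. Together with (4.2), this yields
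$$
X_k=e^{i\vartheta_{k,j}}\prod_{l\in S\setminus\{k\}}A_{kl}^{-1/2},\qquad X_{-k}=\mathcal O(x^{-1}),\qquad k\in S,
$$
$$
X_{\pm k}=\Big(\frac{|\kappa_k|}{4s_k^3x}\Big)^{1/2}e^{\pm i\vartheta_{k,j}}\prod_{l\in S}A_{kl}^{\mp1/2},\qquad k\notin S .
$$

Up to $\mathcal O(x^{-1})$, the only index sets that matter consist of a subset $I\subset S$ and at most one index $\pm k$ with $k\notin S$. Encode such a set by $\varepsilon_l=\frac12$ on $I$, $\varepsilon_l=-\frac12$ on $S\setminus I$, and $\varepsilon_k=\pm1$ for the extra index. Comparing with (2.2), we find
$$
\det(I+DM)=\prod_{k<l\text{ in }S}A_{kl}^{-1/4}\ \prod_{k\in S}e^{i\vartheta_{k,j}/2}\ \tau_j(x)+\mathcal O(x^{-1}).
$$
Passing from $j$ to $j+1$ multiplies the prefactor by $\prod_{k\in S}e^{-\pi ik/N}$. By Lemma 3.1 and (4.1),
$$
R(0)=\frac{d_0h_j}{\delta(0)}=\iota h_j\prod_{k\in S}e^{\pi i(1-k/N)} .
$$
So (4.7) becomes
$$
\iota(-1)^{|S|}h_j\big(\tau_j+\mathcal O(x^{-1})\big)=\tau_{j+1}+\mathcal O(x^{-1}).
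$$
Since $h_j$, $\tau_j$ and $\tau_{j+1}$ are real, we may replace the error terms by their real parts. This proves (2.3).

### 4.6 Existence of Solutions

Injectivity of $h\mapsto(\iota,p)$ is part of Lemma 3.1, so it remains to prove surjectivity. Fix $\iota$ and $S$. The corresponding set $\mathcal P$ of parameters $p$ is open and connected. Let $\mathcal P_0\subset\mathcal P$ be the subset attained by generic real solutions.

The set $\mathcal P_0$ is non-empty by (3.3), because the signs of $d_0,\dots,d_n$ determine $\iota$ and $S$. It is open by invariance of domain: near a generic point, the map from the $2n$ real Cauchy data to $p\in\mathbb C^n$ is continuous and injective.

To see that $\mathcal P_0$ is closed in $\mathcal P$, let $p^{(m)}\in\mathcal P_0$ converge to $p\in\mathcal P$. Choose $x_q\to\infty$ such that $e^{i\vartheta_k(x_q)/2}$ converges for each $k\in S$. Then $\tau_j(x_q+t;p)$ converges, locally uniformly in $t$, to an exponential sum. The frequency $\frac12\sum_{k\in S}s_k$ occurs in this sum exactly once, so the sum is not identically zero. Hence there are $c>0$ and arbitrarily distant intervals on which $|\tau_j(\cdot\,;p)|\ge c$ for all $j$.

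Fix such an interval on which the error terms in (2.3) are below $c/4$ for all parameters near $p$. On it, the solutions $h_j^{(m)}$ are uniformly bounded for large $m$. So are their reciprocals, since $\prod_j h_j^{(m)}=\pm1$. By (1.2) and the mean value theorem, their derivatives are bounded as well.

A subsequence of the Cauchy data therefore converges to the Cauchy data of a real solution $h$, and the moments converge with them. By (3.2), the determinants $\Delta_k^{(m)}=d_0^{(m)}\cdots d_{k-1}^{(m)}$ have non-zero limits. Thus $h$ is generic and has the data $(\iota,p)$. We conclude that $\mathcal P_0=\mathcal P$. ∎
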